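\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{Del Pezzo fibrations and the Fermat cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheltsov proved that a very general smooth fibration into cubic
surfaces over $\mathbb{P}^{1}$ of Picard rank two is rational only
when it is a divisor of bidegree $(1,3)$ in
$\mathbb{P}^{1}\times\mathbb{P}^{3}$. We give a short proof: in an
affine chart, all the other families degenerate to one and the same
hypersurface, which is an open subset of the Fermat cubic threefold.
\end{abstract}

\maketitle

\section{Introduction.}
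\label{section:introduction}

Consider a smooth projective threefold\footnote{Varieties are reduced
and irreducible, but need not be projective or normal. The ground
field is $\mathbb{C}$ unless another one is named.} $X$ with
$\mathrm{rk}\,\mathrm{Pic}(X)=2$ that is fibred over $\mathbb{P}^{1}$
into del Pezzo surfaces of degree $k$. Such threefolds are always
rational for $k\geqslant 5$. For $k=4$ there is a rationality
criterion of Alexeev and Shramov (see \cite{Al87}, \cite{Shr}). For
$k\leqslant 3$, Pukhlikov \cite{Pu98} established nonrationality when
$K_{X}^{2}$ lies outside the interior of the cone of curves, under a
generality assumption if $k=3$. In degree $3$ this condition fails
for infinitely many families.

When $k=3$, one can embed $X$ in a scroll
$$
V=\mathrm{Proj}\Big(\oplus_{i=1}^{4}\mathcal{O}_{\mathbb{P}^{1}}\big(d_{i}\big)\Big),
\qquad d_{1}\geqslant d_{2}\geqslant d_{3}\geqslant d_{4}=0,
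$$
as a member of $|3M+nL|$. Here $M$ denotes the tautological class, $L$
denotes the class of a fibre of $V\to\mathbb{P}^{1}$, and
$n\in\mathbb{Z}$. In Section~\ref{section:main} we give a new proof of
the main result of Cheltsov's paper \cite{Ch08}.

\begin{theorem}
\label{theorem:main}
Let $X$ be a very general\footnote{That is, lying outside a countable
union of proper Zariski closed subsets. This is the meaning of
``general'' in the main theorem of \cite{Ch08}.} member of $|3M+nL|$.
Assume that $X$ is smooth and $\mathrm{rk}\,\mathrm{Pic}(X)=2$. Then
$X$ is rational if and only if $(d_{1},n)=(0,1)$.
\end{theorem}

The proof in \cite{Ch08} degenerates $X$ to a nodal threefold that is
birational to a conic bundle. One has to resolve the nodes, find the
Picard group of the resolution, compute the discriminant curve, and
apply Shokurov's theorem on conic bundles and Prym varieties
\cite{Sho83}. The conclusion passes to $X$ because ruledness
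specializes. One family is left over, and it is settled by the theorem
of Clemens and Griffiths on cubic threefolds \cite{ClGr72}. A second
proof follows from the work of Krylov and Okada \cite{KrOk}, who use
reduction to positive characteristic and Chow groups of zero-cycles.
They even disprove stable rationality, apart from the same family, for
which \cite{ClGr72} is needed again.

We show that two of the ingredients of \cite{Ch08}, the specialization
of ruledness and the nonrationality of a cubic threefold, suffice by
themselves. The point is the following statement.

\begin{proposition}
\label{proposition:five}
Let $f\in\mathbb{C}[t,x,y,z]$ be an irreducible polynomial whose
nonzero coefficients are algebraically independent over $\mathbb{Q}$.
If the five monomials
\begin{equation}
\label{equation:five}
1,\quad x^{3},\quad y^{3},\quad z^{2},\quad t^{2}x
\end{equation}
occur in $f$, then the hypersurface $\{f=0\}\subset\mathbb{A}^{4}$ is
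nonrational.
\end{proposition}

Three easy inequalities, proved in
Section~\ref{section:preliminaries}, show that these monomials occur
in an affine equation of $X$ whenever $(d_{1},n)\ne(0,1)$.

The degeneration principle behind Proposition~\ref{proposition:five}
is not new. It is Matsusaka's theorem \cite{Ma68}, which was applied
to rationality questions by Koll\'ar (see \cite{Ko96}) and then in
\cite{Ch08}; for threefolds see also de~Fernex and Fusi \cite{dFFu}.
Looking for a known nonrational hypersurface inside the Newton
polytope of a given one is the strategy of Nicaise and Ottem
\cite{NiOt}. What we add is the observation that a single smooth cubic
fits into all the nonrational families of
Theorem~\ref{theorem:main} at once.

As a first example, we recover the result on a fibration of degree $2$
that is proved in the introduction of \cite{Ch08}.

\begin{corollary}
\label{corollary:dp2}
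A double cover of
$\mathrm{Proj}(\mathcal{O}_{\mathbb{P}^{1}}(2)\oplus\mathcal{O}_{\mathbb{P}^{1}}(2)\oplus\mathcal{O}_{\mathbb{P}^{1}})$
with very general branch divisor in $|4M-2L|$ is nonrational.
\end{corollary}

\begin{proof}
An open subset of the cover has equation $cz^{2}=h(t,x,y)$, where $c$
is any nonzero constant and $h$ is a very general combination of the
monomials $t^{a}x^{i}y^{j}$ with $i+j\leqslant 4$ and
$a\leqslant 6-2j$. These include $1$, $x^{3}$, $y^{3}$ and $t^{2}x$.
The polynomial $cz^{2}-h$ is irreducible, since $h$ has degree $3$ in
$y$. Take $c$ very general and apply
Proposition~\ref{proposition:five}.
\end{proof}

\section{Preliminaries.}
\label{section:preliminaries}

We rely on two classical theorems. The first one is proved in
\cite{ClGr72}; Remark~\ref{remark:Klein} explains how to do without
its hard part.

\begin{theorem}[Clemens--Griffiths]
\label{theorem:CG}
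A smooth cubic hypersurface in $\mathbb{P}^{4}$ is unirational, but
not rational.
\end{theorem}

The second one is a special case of a theorem of \cite{Ma68} (see
Theorem~1.6 in Chapter~IV of \cite{Ko96}). A threefold is called ruled
if it is birational to $S\times\mathbb{P}^{1}$ for some surface $S$.

\begin{theorem}[Matsusaka]
\label{theorem:Matsusaka}
Let $\mathcal{Y}\to B$ be a morphism from a variety to a smooth curve
such that $\mathcal{Y}$ is birational over $B$ to
$B\times\mathbb{P}^{3}$. Then every reduced and irreducible fibre $Y$
is ruled.
\end{theorem}

No properness or normality is needed here. Indeed, $Y$ is a reduced
Cartier divisor, so $\mathcal{Y}$ is smooth at the generic point of
$Y$. The map $\mathcal{Y}\dashrightarrow B\times\mathbb{P}^{3}$
therefore either takes $Y$ birationally onto a fibre $\mathbb{P}^{3}$
or contracts it. In the second case $Y$ is an exceptional divisor over
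a smooth variety, and such divisors are ruled by a theorem of
Abhyankar \cite{Ab56}.

Now let $(t_{0}:t_{1};x_{1}:x_{2}:x_{3}:x_{4})$ be the usual
coordinates on the scroll $V$, in which $x_{i}$ is a section of
$M-d_{i}L$ (see Chapter~2 of \cite{Re97}). A divisor $X\in|3M+nL|$ has
an equation
\begin{equation}
\label{equation:X}
\sum_{i\leqslant j\leqslant k}c_{ijk}(t_{0},t_{1})\,x_{i}x_{j}x_{k}=0,
\qquad \deg c_{ijk}=n+d_{i}+d_{j}+d_{k},
\end{equation}
where the $c_{ijk}$ are binary forms, and forms of negative degree are
zero. The first two inequalities below are known (see \cite{BrCoZu}
and Section~2 of \cite{Ch08}); we prove all three.

\begin{lemma}
\label{lemma:inequalities}
If $X$ is smooth, $\mathrm{rk}\,\mathrm{Pic}(X)=2$ and
$(d_{1},n)\ne(0,1)$, then
$$
n+d_{1}\geqslant 0,\qquad n+3d_{3}\geqslant 0,\qquad
n+2d_{1}+d_{2}\geqslant 2.
$$
\end{lemma}

\begin{proof}
If $n+d_{1}<0$, then no term of \eqref{equation:X} is divisible by
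$x_{4}^{2}$, so $X$ is singular along the curve $x_{1}=x_{2}=x_{3}=0$.
This gives the first inequality.

A general fibre $S$ of $X\to\mathbb{P}^{1}$ is a smooth cubic surface.
The restriction $\mathrm{Pic}(X)\to\mathrm{Pic}(S)$ kills the
nontorsion class $L|_{X}$, so its image has rank at most $1$. This
image contains the hyperplane class, whose square is $3$, and hence
contains no class of negative square. Thus no surface in $X$ meets $S$
in a line.

If $n+3d_{3}<0$, then every term of \eqref{equation:X} is divisible by
$x_{1}$ or $x_{2}$, and $x_{1}=x_{2}=0$ is such a surface. This gives
the second inequality. Likewise $(d_{1},n)\ne(0,0)$, for otherwise
$X=\mathbb{P}^{1}\times S$ contains the product of $\mathbb{P}^{1}$
with a line.

If $n\geqslant 0$, the third inequality can fail only for
$(d_{1},n)=(0,0)$ or $(0,1)$, and both are excluded. If $n<0$, then
$d_{3}\geqslant 1$ by the second inequality, so that
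$(n+d_{1})+d_{1}+d_{2}\geqslant 0+1+1$.
\end{proof}

\section{Nonrationality.}
\label{section:main}

\begin{proof}[Proof of Proposition~\ref{proposition:five}]
Let $g=1+z^{2}+x^{3}+t^{2}x+y^{3}$ be the sum of the monomials
\eqref{equation:five}, and let $Y=\{g=0\}\subset\mathbb{A}^{4}$. The
closure of $Y$ in $\mathbb{P}^{4}$ is the cubic
$$
w\big(w^{2}+z^{2}\big)+x\big(x^{2}+t^{2}\big)+y^{3}=0.
$$
A binary cubic form with distinct roots is a sum of cubes of two
independent linear forms. So this is the Fermat cubic, and in
particular it is smooth.

Write $f=\sum a_{m}m$ and $g=\sum b_{m}m$, where $m$ runs over the
monomials that occur in $f$, and $b_{m}\in\{0,1\}$. Let $\Omega$ be an
algebraic closure of $\mathbb{C}(s)$, where $s$ is a variable. The
elements $b_{m}+sa_{m}$ of $\Omega$ are algebraically independent over
$\mathbb{Q}$, as one sees by putting $s=1$. The fields $\mathbb{C}$
and $\Omega$ are algebraically closed and have the same transcendence
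degree over $\mathbb{Q}$. Hence there is a field isomorphism
$\mathbb{C}\to\Omega$ that sends each $a_{m}$ to $b_{m}+sa_{m}$, and
so sends $f$ to $g+sf$. (This is the standard way to identify a very
general fibre with a geometric generic one.)

Assume that $\{f=0\}$ is rational. Then $\{g+sf=0\}$ is a rational
variety over $\Omega$, and therefore over some finite extension $K$ of
$\mathbb{C}(s)$. Let $s\colon B\to\mathbb{A}^{1}$ be the normalization
of the affine line in $K$, and put
$$
\mathcal{Y}=\big\{g+sf=0\big\}\subset B\times\mathbb{A}^{4}.
$$
Since $f$ and $g$ are not proportional, this hypersurface contains no
fibre of $B\times\mathbb{A}^{4}\to B$. So it is flat over $B$, and its
generic fibre is a rational variety over $K$. Thus $\mathcal{Y}$ is a
variety that is birational over $B$ to $B\times\mathbb{P}^{3}$. Its
fibre over a zero of $s$ is $Y$.

By Theorem~\ref{theorem:Matsusaka}, the threefold $Y$ is birational to
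$S\times\mathbb{P}^{1}$ for some surface $S$. As $Y$ is unirational, so
is $S$, and then $S$ is rational by Castelnuovo's theorem. Hence $Y$
is rational, which contradicts Theorem~\ref{theorem:CG}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
If $(d_{1},n)=(0,1)$, then $V=\mathbb{P}^{1}\times\mathbb{P}^{3}$ and
the equation \eqref{equation:X} is linear in $t_{0},t_{1}$, so the
projection $X\to\mathbb{P}^{3}$ is birational.

Let $(d_{1},n)\ne(0,1)$. The coefficients of the forms $c_{ijk}$ are
homogeneous coordinates on $|3M+nL|$. Being very general, $X$ lies on
none of the countably many hypersurfaces of this space that are
defined over $\mathbb{Q}$. After multiplying \eqref{equation:X} by a
suitable constant, all these coefficients become algebraically
independent over $\mathbb{Q}$.

The chart $t_{0}=x_{1}=1$ of $V$ is an affine space with coordinates
$(t,x,y,z)=(t_{1},x_{2},x_{3},x_{4})$. Let $f=0$ be the equation of
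$X$ in this chart. The monomial obtained from $t^{a}x_{i}x_{j}x_{k}$
occurs in $f$ exactly when $0\leqslant a\leqslant n+d_{i}+d_{j}+d_{k}$.
For the monomials \eqref{equation:five}, this reads as follows.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|l}
\text{monomial}&\text{obtained from}&\text{occurs when}\\ \hline
1&x_{1}^{3}&n+3d_{1}\geqslant 0\\
x^{3}&x_{2}^{3}&n+3d_{2}\geqslant 0\\
y^{3}&x_{3}^{3}&n+3d_{3}\geqslant 0\\
z^{2}&x_{1}x_{4}^{2}&n+d_{1}\geqslant 0\\
t^{2}x&t^{2}x_{1}^{2}x_{2}&n+2d_{1}+d_{2}\geqslant 2
\end{array}
$$
All five conditions hold by Lemma~\ref{lemma:inequalities}, since
$d_{1}\geqslant d_{2}\geqslant d_{3}$. The polynomial $f$ is
irreducible, because it defines a nonempty open subscheme of the
variety $X$. So $X$ is nonrational by
Proposition~\ref{proposition:five}.
\end{proof}

The proof is complete. We close with a variant that needs less from
\cite{ClGr72}.

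\begin{remark}
\label{remark:Klein}
The hard part of Theorem~\ref{theorem:CG} is the study of the theta
divisor. One can avoid it, at the price of one extra case, by
replacing $g$ with one of the polynomials
$$
g_{1}=z^{2}+y+y^{2}x+x^{2}t+t^{2}z,\qquad
g_{2}=z^{2}+x+x^{2}t+t^{2}y+y^{2}z.
$$
Lemma~\ref{lemma:inequalities} implies that
$n+d_{1}+2d_{2}\geqslant 1$, since otherwise $d_{2}=0$ and
$d_{1}=n=0$. It follows that all monomials of $g_{1}$ occur in the
equation $f$ of $X$ if $n+2d_{1}\geqslant 2$. If
$n+2d_{1}\leqslant 1$, the lemma forces
$(d_{1},d_{2},d_{3},n)=(1,1,1,-1)$, and then all monomials of $g_{2}$
occur in $f$.

Both $g_{1}$ and $g_{2}$ are affine equations of the Klein cubic
$W=\{\sum_{i\in\mathbb{Z}/5}u_{i}^{2}u_{i+1}=0\}$, which is smooth. So
it is enough to know that $W$ is nonrational. Beauville \cite{Be16}
deduces this from the basic criterion of \cite{ClGr72}, by which the
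principally polarized intermediate Jacobian of a smooth projective
rational threefold is a product of Jacobians of curves. We recall his
argument.

Let $\zeta$ be a primitive $11$th root of unity. The automorphism
$\delta\colon u_{i}\mapsto\zeta^{(-2)^{i}}u_{i}$ has five fixed points
on $W$. The cyclic shift $\sigma$ of the coordinates has four, and it
normalizes $\langle\delta\rangle$. By the Lefschetz formula, their
traces on $H^{3}(W,\mathbb{Q})\cong\mathbb{Q}^{10}$ are $-1$ and $0$.
In particular $\delta$ acts on this space nontrivially, hence
irreducibly. Having order $11$, it preserves each of the at most five
indecomposable factors of the intermediate Jacobian, so there is only
one factor. If $W$ were rational, this factor would be the Jacobian of
a curve $C$. By the Torelli theorem, the action of the group
$\langle\delta,\sigma\rangle$, of odd order $55$, would come from an
action on $C$. By the Lefschetz formula, $\delta$ would fix three
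points of $C$, and $\sigma$ would fix two. But $\sigma$ has order $5$
and permutes the three fixed points of $\delta$, so it fixes all of
them, a contradiction.
\end{remark}

\end{document}
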